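\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{conj}{Conjecture}
\DeclareMathOperator{\tr}{tr}
\def\T{\mathsf{T}}
\def\one{\mathbf{1}}

\begin{document}

\title{Log-concavity and Conway Polynomials of Positive Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the last inequality of Stoimenow's log-concavity conjecture for every positive link. We prove the whole conjecture in genus two, and for links whose special summands have Alexander roots close to $1$.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Cromwell~\cite{cromwell}, the Conway polynomial of a non-split positive link $L$ with $\mu$ components and genus $g$ has the form
$$\nabla_L(z)=z^{\mu-1}(c_0+c_1z^2+\cdots+c_gz^{2g}),\qquad c_k>0 .$$
If $L$ is also alternating, its symmetrized Seifert form is definite. The polynomial $p_L(x)=\sum c_kx^k$ then has only real roots, and Newton's inequalities apply to it. Stoimenow~\cite{stoimenow} proposed that their main consequence holds without the alternating hypothesis.

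\begin{conj}
For every non-split positive link, $c_{k-1}c_{k+1}<c_k^2$ for $0<k<g$.
\end{conj}

The roots of $p_L$ need not be real in general, even in genus two. A positive link is a Murasugi sum of positive alternating links, and non-real roots come from the interaction between the summands. We express this interaction through the Green's functions of planar Eulerian digraphs, and estimate it by the maximum principle and by counting forests.

This gives the inequality with $k=g-1$ for all positive links. We do not prove the conjecture in full: we obtain the other inequalities only under a hypothesis on the summands.

\section{Statements of results}\label{sec.results}

Throughout, $L$ is a non-split positive link and $D$ is a positive diagram of $L$.

\begin{thm}\label{main}
If $g\ge2$, then $c_{g-2}\,c_g<c_{g-1}^2$.
\end{thm}

In genus two the conjecture consists of this one inequality.

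\begin{cor}
Stoimenow's conjecture holds for all positive links of genus at most two, with any number of components.
\end{cor}

Call a Seifert circle of $D$ \emph{separating} if it has crossings on both sides. The separating circles cut $S^2$ into domains. The crossings in one domain, together with the Seifert circles they meet, form a connected special alternating diagram $D_i$, called a \emph{summand}. The summands are the vertices of a tree whose edges are the separating circles. We call the two classes of its bipartition \emph{even} and \emph{odd}.

The Alexander roots of a summand lie on $S^1\setminus\{-1\}$. Let $\theta_e\in[0,\pi)$ be the largest argument of an Alexander root of an even summand, or $0$ if there are no such roots. Define $\theta_o$ in the same way from the odd summands.

\begin{thm}\label{sector}
Every non-real root $x$ of $p_L$ satisfies $|\arg(-x)|<(\theta_e+\theta_o)/2$.
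\end{thm}

\begin{cor}\label{small}
If $\theta_e+\theta_o\le2\pi/3$, then Stoimenow's conjecture holds for $L$. In particular, it holds if in every summand each Seifert circle meets at most three crossings of that summand. It also holds if this number is at most two for the even summands and at most six for the odd ones.
\end{cor}

Three lemmas on digraphs are proved in~\S\ref{sec.lap} and applied to Seifert forms in~\S\ref{sec.seifert}. Theorem~\ref{main} is proved in~\S\ref{sec.main}. Theorem~\ref{sector} and Corollary~\ref{small} are proved in~\S\ref{sec.sector}, which does not depend on~\S\ref{sec.main}. Two examples, in~\S\ref{sec.ex}, show that some of the estimates are sharp.

Stoimenow proved his conjecture for positive alternating links and checked it for positive knots with at most sixteen crossings. It is part of Problem~1.7 in~\cite{k3}. Cimasoni, Ferretti, Harper, Kohli and Tahar~\cite{cfhkt} recently surveyed the problem and gave a shorter proof in the alternating case. As far as we know, none of the conjectured inequalities had been proved for all positive links. Bounds on individual coefficients for positive braids go back to Van Buskirk~\cite{vanbuskirk}. The companion conjecture on Alexander polynomials was proved for special alternating links by Hafner, M\'esz\'aros and Vidinas~\cite{hmv}, using Lorentzian polynomials.

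We borrow the description of the Seifert form by Laplacians from~\cite{murasugi,ms,cfhkt}, and the sign rule for planar hitting determinants from Fomin~\cite{fomin}. The auxiliary digraph in Lemma~\ref{load} is a version of one of the three digraphs in Tutte's trinity~\cite{tutte}.

\section{Laplacians of Eulerian digraphs}\label{sec.lap}

The Laplacian of a digraph with non-negative edge weights is
$$\Lambda=\sum_{u\to v}\mathrm{wt}(u\to v)\,\one_u(\one_u-\one_v)^\T .$$
Its row sums vanish. It is \emph{Eulerian} if its column sums also vanish. In that case $\Lambda^\T$ is the Laplacian of the reversed digraph, and $\Lambda$ is a non-negative combination of Laplacians of directed cycles.

For a connected Eulerian digraph, $\det\Lambda$ denotes the positive determinant obtained after deleting the row and column of one vertex. The \emph{Green's function} $G$ is the inverse of this reduced matrix, padded with zeros. We only multiply $G$ against matrices with zero row and column sums, so the choice of vertex does not affect any trace below.

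For a cyclic sequence of vertices $\gamma=(u_1,\dots,u_l)$, let $C_\gamma$ be the Laplacian of the cycle $u_1\to\cdots\to u_l\to u_1$. Put $\Omega_\gamma=C_\gamma-C_\gamma^\T$. Then $\Omega_\gamma$ is the sum of the $\Omega_T$ over the triples $T=(u_1,u_a,u_{a+1})$, and
\begin{equation}\label{area}
\phi^\T\Omega_T\psi=-\det[1,\phi,\psi]_T .
\end{equation}
Here $[1,\phi,\psi]_T$ is the $3\times3$ matrix of values of the three functions on $T$. For a face $f$ of a connected plane graph, $\Omega_f$ is defined using its counterclockwise boundary. Thus $\sum_f\Omega_f=0$.

\begin{lem}\label{pair}
Let $G$ be the Green's function of a connected Eulerian digraph, and let $H,H'$ be Eulerian Laplacians on the same vertices. Then $\tr GH\ge0$ and
$$\tr(GHGH')\ge-\tr(GH)\tr(GH').$$
\end{lem}

\begin{proof}
By bilinearity we may assume that $H$ and $H'$ come from cycles $(u_a)$ and $(v_b)$. Put $\psi_a=G^\T(\one_{u_a}-\one_{u_{a+1}})$, and define $\psi'_b$ likewise. Since $\Lambda^\T\psi_a=\one_{u_a}-\one_{u_{a+1}}$, the maximum principle shows that $\psi_a$ attains its maximum $m_a$ at $u_a$. Also $\sum_a\psi_a=0$. Hence $m=\tr GH=\sum m_a$ is non-negative. Define $m'_b$ and $m'$ in the same way.

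The numbers $\alpha_{ab}=m_a-\psi_a(v_b)$ and $\beta_{ba}=m'_b-\psi'_b(u_a)$ are non-negative. They satisfy $\sum_a\alpha_{ab}=m$ and $\sum_b\beta_{ba}=m'$. Therefore
$$\tr(GHGH')=\sum_{a,b}(m_a-\alpha_{ab})(m'_b-\beta_{ba})=-mm'+\sum_{a,b}\alpha_{ab}\beta_{ba}\ge-mm'.\qedhere$$
\end{proof}

Now let $\partial$ be a set of vertices of a weighted digraph that can be reached from every vertex. Let $h_u(v)$ be the probability that the random walk from $u$ first meets $\partial$ at $v$. A function $\phi$ on $\partial$ has the harmonic extension $\hat\phi(u)=\sum_vh_u(v)\phi(v)$. Let $Z_\partial$ be the total weight of the spanning forests directed toward $\partial$.

For triples $T=(u_1,u_2,u_3)$ and $T'=(v_1,v_2,v_3)$, with the $v_b$ distinct points of $\partial$, put $h(T,T')=\det(h_{u_a}(v_b))$. We use the following form of the all minors matrix tree theorem~\cite{chaiken,fomin}. The product $Z_\partial\,h(T,T')$ is the signed total weight of those forests in which each $u_a$ lies in the tree of $v_{\sigma(a)}$ for some permutation $\sigma$, the sign being that of $\sigma$.

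\begin{lem}\label{sign}
Suppose that the digraph is plane and that $T$ and $T'$ lie counterclockwise on two different faces. Then $-Z_\partial\,h(T,T')$ is a polynomial in the edge weights with non-negative coefficients.
\end{lem}

\begin{proof}
A contributing forest contains three disjoint paths from $T$ to $T'$. Join $T$ to a point in the first face and $T'$ to a point in the second. The result is a plane theta graph, in which the three paths have opposite cyclic orders at the two ends. Thus $\sigma$ is odd.
\end{proof}

\begin{lem}\label{height}
Let $\Lambda$ be the Laplacian of a connected plane Eulerian digraph, and write $\Lambda-\Lambda^\T=\sum_f\eta_f\Omega_f$. If the triple $T$ lies counterclockwise on the face $f_0$, then
$$\det\Lambda\cdot\tr(G\Omega_T)=\sum_{f\ne f_0}(\eta_{f_0}-\eta_f)N_f,$$
where each $N_f$ is a polynomial in the edge weights with non-negative coefficients.
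\end{lem}

\begin{proof}
We have $G-G^\T=G(\Lambda^\T-\Lambda)G^\T$ and $\sum\Omega_f=0$. Hence
$$\tr(G\Omega_T)=\tfrac12\tr\big((G-G^\T)\Omega_T\big)=\sum_{f\ne f_0}(\eta_{f_0}-\eta_f)\cdot\tfrac12\tr(G\Omega_fG^\T\Omega_T).$$
Write $\Omega_f$ as a sum of terms $\Omega_{T'}$, with $T'=(v_1,v_2,v_3)$ counterclockwise on $f$. Terms with a repeated vertex vanish. For the others, put $\phi=G(\one_{v_2}-\one_{v_1})$ and $\psi=G(\one_{v_3}-\one_{v_1})$. These functions are harmonic off $\partial=T'$. By~\eqref{area},
$$\tfrac12\tr(G\Omega_{T'}G^\T\Omega_T)=-\det[1,\phi,\psi]_T=-h(T,T')\det[1,\phi,\psi]_{T'}.$$
By Jacobi's formula for minors of an inverse and the matrix tree theorem, the last determinant is $Z_{T'}/\det\Lambda$. Now apply Lemma~\ref{sign}.
\end{proof}

\section{The Seifert form of a positive diagram}\label{sec.seifert}

Each Seifert circle of a summand $D_i$ bounds a disk on its side without crossings. The components of the complement of these disks and the crossings will be called \emph{regions}. A crossing $c$ has a region $c^-$ between its incoming strands and a region $c^+$ between its outgoing strands. Put $\delta_c=\one_{c^-}-\one_{c^+}$.

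Let $\Gamma_i$ be the digraph on the regions with an edge $c^-\to c^+$ of weight one for each crossing. It is connected, plane and Eulerian. Its faces correspond to the Seifert circles, and each face is bounded by a directed cycle following its circle. Color the circles so that every crossing joins a black circle to a white one. Orient the sphere so that black circles run counterclockwise around their disks; white circles then run clockwise. We may exchange the names of the colors whenever convenient. The Laplacian $\Lambda_i$ of $\Gamma_i$ satisfies
\begin{equation}\label{black}
\Lambda_i=\sum_{f\text{ black}}C_f,\qquad \Lambda_i-\Lambda_i^\T=\sum_{f\text{ black}}\Omega_f .
\end{equation}

The first homology of the surface given by Seifert's algorithm is the direct sum, over $i$, of the functions on the regions of $D_i$ modulo constants. We normalize the Seifert matrix $V$ so that the positive Hopf link has matrix $(1)$. Its blocks are as follows; see~\cite{murasugi,ms} and~\cite[Proposition~2.12]{cfhkt}.
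\begin{itemize}
\item After transposing $V$ if necessary, the $i$th diagonal block is $\Lambda_i$, reduced, for every $i$. The choice between $\Lambda_i$ and $\Lambda_i^\T$ is made by the local picture at a positive crossing, so it is the same for all summands.
\item Blocks between non-adjacent summands vanish.
\item If $D_i$ and $D_j$ share the circle $O$, then one of the two blocks between them vanishes. The other is, up to sign and transposition, the intersection pairing in the disk bounded by $O$:
$$B_{ij}=\sum_c\one_{u(c)}\,\delta_c^\T .$$
Here $c$ runs over the crossings of $D_j$ on $O$, and $u(c)$ is the region of $D_i$ across $O$ from $c$. Exchanging $i$ and $j$ gives $B_{ji}=\pm B_{ij}^\T$.
\end{itemize}

Write $\Lambda_i=S_i+J_i$, with $S_i$ symmetric and $J_i$ skew. The reduced matrix $S_i$ is positive definite. Put $z=t^{1/2}-t^{-1/2}$ and $r=t^{1/2}+t^{-1/2}$, so that $r^2=z^2+4$. Because the summands form a tree, conjugation by a diagonal matrix removes the powers of $t$ from the off-diagonal blocks of $t^{1/2}V-t^{-1/2}V^\T$. Thus
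\begin{equation}\label{conway}
\nabla_L(z)=\det\Big(\bigoplus_i(zS_i+rJ_i)+K\Big),
\end{equation}
where $K$ is real and skew, and its only non-zero blocks are $\pm B_{ij}$ for adjacent $i$ and $j$.

The eigenvalues of $S_i^{-1}J_i$ have the form $\sqrt{-1}\,\kappa$ with $\kappa$ real. The corresponding Alexander roots of $D_i$ have arguments $\pm2\arctan\kappa$.

Put $w=z^{-2}$ and $G_i(w)=(S_i+\sqrt{1+4w}\,J_i)^{-1}$. We write $G_i$ for the Green's function $G_i(0)$, and $\dot G_i$ for the derivative at $w=0$. Thus
$$\dot G_i=-G_i(\Lambda_i-\Lambda_i^\T)G_i .$$
We also have
\begin{equation}\label{summand}
\frac{\det(S_i+\sqrt{1+4w}\,J_i)}{\det\Lambda_i}=\prod(1+\lambda w),\qquad\lambda=\frac{4\kappa^2}{1+\kappa^2},
\end{equation}
with one factor for each $\kappa>0$. Let $e_i$ be the sum of these numbers $\lambda$. Differentiating gives $e_i=\tr G_i(\Lambda_i-\Lambda_i^\T)$.

A \emph{forward cycle} on a Seifert circle $O$ of $D_i$ is a sequence of distinct points of $O$, listed in the cyclic order given by its orientation. If the points avoid the crossings of $D_i$, we replace them by the adjacent regions to define $C_\gamma$ and $\Omega_\gamma$ on $\Gamma_i$.

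\begin{lem}\label{cycles}
Let $\gamma$ be a forward cycle on $O$, and let $Q$ be a symmetric positive semidefinite matrix with zero row sums. Then
\begin{enumerate}
\item[(a)] $\tr\dot G_iQ\le0$;
\item[(b)] $0\le\tr G_i\Omega_\gamma\le e_i$;
\item[(c)] $\tr\dot G_iC_\gamma\ge-e_i\tr G_iC_\gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Choose a complex basis in which $S_i$ is the identity and $J_i$ is diagonal. The Hermitian part of $G_i(w)$ is then diagonal, with entries $(1+(1+4w)\kappa^2)^{-1}$. These do not increase with $w$.

(b) Call $O$ black. By~\eqref{black}, Lemma~\ref{height} applies with $\eta=1$ on black faces and $\eta=0$ on white ones. So $\tr G_i\Omega_T\ge0$ for every forward triple on a black circle. This gives the lower bound. Inserting a point into $\gamma$ adds such a term $\Omega_T$ to $\Omega_\gamma$. After inserting a point on every arc of $O$, we find
$$\tr G_i\Omega_\gamma\le\tr G_i\Omega_O\le\sum_{f\text{ black}}\tr G_i\Omega_f=e_i .$$

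(c) This time call $O$ white. Draw the cycle $\gamma$ inside the disk bounded by $O$, and give its edges weight $\epsilon$. The resulting plane Eulerian digraph has Laplacian $\Lambda_\epsilon=\Lambda_i+\epsilon C_\gamma$. Since $\gamma$ runs clockwise, we may take $\eta=1$ on the black faces, $\eta=-\epsilon$ on the face enclosed by $\gamma$, and $\eta=0$ elsewhere.

Apply Lemma~\ref{height} to triples on the black faces. Each factor $\eta_{f_0}-\eta_f$ is $0$, $1$ or $1+\epsilon$. Summing and using~\eqref{black}, we see that
$$\det\Lambda_\epsilon\cdot\tr\big(\Lambda_\epsilon^{-1}(\Lambda_i-\Lambda_i^\T)\big)$$
is a polynomial in $\epsilon$ with non-negative coefficients. Its linear coefficient is
$$\det\Lambda_i\cdot\big(e_i\tr G_iC_\gamma+\tr\dot G_iC_\gamma\big).\qedhere$$
\end{proof}

The next lemma describes how one summand acts on its neighbor. Let $O$ be a Seifert circle of $D_j$, and let $\partial$ be the set of crossings of $D_j$ on $O$. Define a matrix indexed by $\partial$ by
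$$H(c,c')=\delta_c^\T G_j\delta_{c'} .$$
Let $\zeta$ be the forward cycle through all the points of $\partial$.

\begin{lem}\label{load}
The matrix $H$ is an Eulerian Laplacian, with the following properties.
\begin{enumerate}
\item[(a)] Both $H^\T-H$ and $\Omega_\zeta-(H^\T-H)$ are non-negative combinations of matrices $\Omega_T$, with $T$ a forward triple in $\partial$.
\item[(b)] $H^\T=Q+\Phi$, where $Q$ is a symmetric Laplacian and $\Phi$ is a non-negative combination of matrices $C_\gamma$, with $\gamma$ a forward cycle in $\partial$.
\end{enumerate}
\end{lem}

\begin{proof}
Call $O$ black. For a crossing $c$ of $D_j$, let $\tilde c$ be the preceding crossing on its white circle. Put $b(c)=c$ if $c\in\partial$; otherwise let $b(c)$ be the black circle through $c$. Let $\Gamma^*$ be the digraph with an edge $b(c)\to b(\tilde c)$ for each $c$. Its Laplacian $\Lambda^*$ is the sum of the Laplacians of the white circles, traversed backward. In particular $\Gamma^*$ is Eulerian. Since $D_j$ is connected, $\partial$ can be reached from every vertex.

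Given a function $\phi$ on $\partial$, put $d_c=\hat\phi(b(c))-\hat\phi(b(\tilde c))$. The sum of the $d_c$ around a white circle telescopes to zero. The sum around a black circle other than $O$ vanishes by harmonicity. So the sum around $O$ vanishes as well. Hence $d_c=\delta_c^\T\xi$ for some function $\xi$ on the regions.

As $c$ runs over the crossings with $c^-=u$, the crossing $\tilde c$ runs over those with $\tilde c^{\,+}=u$. Also, the $\delta_c$ sum to zero around each circle. Therefore
$$\Lambda_j\xi=\sum_cd_c\one_{c^-}=\sum_c\hat\phi(b(c))\,\delta_c=\sum_{c\in\partial}\phi(c)\,\delta_c .$$
It follows that, for $c\in\partial$,
$$(H\phi)(c)=d_c=\phi(c)-\hat\phi(b(\tilde c)).$$
So $H$ is a Laplacian. It is Eulerian because $\sum_{c\in\partial}\delta_c=0$. We also obtain $\psi^\T H\phi=\hat\psi^\T\Lambda^*\hat\phi$.

(a) Embed $\Gamma^*$ in the sphere by collapsing the black disks other than that of $O$. Add the arcs of $O$ as edges of weight zero. The faces are now the disk of $O$, the white disks, and the regions. Since $\sum\Omega_f=0$, the two forms in (a), evaluated on $(\psi,\phi)$, are
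$$-\sum_{f\text{ white}}\hat\psi^\T\Omega_f\hat\phi\qquad\text{and}\qquad-\sum_{f\text{ a region}}\hat\psi^\T\Omega_f\hat\phi .$$
Split each $\Omega_f$ into terms $\Omega_T$ with $T$ counterclockwise on $f$. By~\eqref{area} and the Cauchy--Binet formula,
$$-\hat\psi^\T\Omega_T\hat\phi=\sum_{T'}\big(-h(T,T')\big)\,\psi^\T\Omega_{T'}\phi,$$
where $T'$ runs over the three-element subsets of $\partial$, each in forward order. The coefficients are non-negative by Lemma~\ref{sign}.

(b) By (a), we can write $H^\T-H=\sum a_\gamma\Omega_\gamma$, with $a_\gamma\ge0$ and with forward cycles $\gamma$ of length at least three. Choose such an expression minimizing $\sum a_\gamma|\gamma|$.

Suppose that two cycles $\gamma,\gamma'$ with positive coefficients contain opposite edges $c\to c'$ and $c'\to c$. They then lie on opposite sides of the chord $cc'$. So $\Omega_\gamma+\Omega_{\gamma'}=\Omega_{\gamma''}$ for a forward cycle $\gamma''$ of length $|\gamma|+|\gamma'|-2$. This contradicts minimality.

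Thus $\Phi=\sum a_\gamma C_\gamma$ has no pair of opposite edges, and $\Phi-\Phi^\T=H^\T-H$. The weight of $c\to c'$ in $\Phi$ is therefore the positive part of the difference between the weights of $c\to c'$ and $c'\to c$ in $H^\T$. Hence $H^\T-\Phi$ is symmetric and has non-negative edge weights.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec.main}

\subsection{The expansion at infinity}

Dividing~\eqref{conway} by its leading term gives
$$F(w)=\sum_{k=0}^g\frac{c_{g-k}}{c_g}\,w^k=1+f_1w+f_2w^2+\cdots .$$
We must show that $f_2<f_1^2$. The function $F$ is the product of the polynomials~\eqref{summand} and of $\det(I+\sqrt w\,G(w)K)$, where $G(w)=\bigoplus G_i(w)$.

For a separating circle $O$ between $D_i$ and $D_j$, put
$$\tau_O(w)=\tr\big(G_i(w)B_{ij}G_j(w)B_{ij}^\T\big),\qquad H_{i,O}=B_{ij}G_jB_{ij}^\T,\qquad X_{i,O}=G_iH_{i,O}.$$
Let $\tau_O$ and $\dot\tau_O$ be the value and derivative of $\tau_O(w)$ at $0$. The quantities $\tau_O=\tr X_{i,O}$ and $\tr X_{i,O}^2$ are unchanged when $i$ and $j$ are exchanged.

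The matrix $H_{i,O}$ is the image of the matrix $H$ of Lemma~\ref{load} under $c\mapsto u(c)$. So it is an Eulerian Laplacian on the regions of $D_i$, and $\tau_O\ge0$ by Lemma~\ref{pair}. Set
$$E=\sum_ie_i,\qquad P=\sum\lambda^2,\qquad \tau=\sum_O\tau_O,$$
where $\lambda$ runs over the numbers in~\eqref{summand} for all the summands.

A closed walk in a tree has even length. Listing those of length two and four, we find
$$\log\det\big(I+\sqrt w\,G(w)K\big)=w\sum_O\tau_O(w)-w^2R+O(w^3),$$
where
$$R=\frac12\sum_O\tr X_{i,O}^2+\sum_{\{O,O'\}}\tr(X_{i,O}X_{i,O'}).$$
The last sum is over unordered pairs of distinct circles bounding a common domain $i$. By Lemma~\ref{pair}, $R\ge-\tau^2/2$. Hence $f_1=E+\tau$, and
\begin{equation}\label{second}
f_2-\tfrac12f_1^2=-\tfrac12P+\sum_O\dot\tau_O-R\le-\tfrac12P+\sum_O\dot\tau_O+\tfrac12\tau^2 .
\end{equation}

\subsection{The contribution of one circle}

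We claim that
\begin{equation}\label{circle}
\dot\tau_O\le(e_i+e_j)\big(\tau_O+\min(e_i,e_j)\big).
\end{equation}
Write $H$ for $H_{i,O}$, and put
$$Y=\tr G_i(H^\T-H)=\tr(G_iB_{ij}G_j^\T B_{ij}^\T)-\tau_O .$$
Transposing shows that $Y$ is unchanged when $i$ and $j$ are exchanged. Lemmas~\ref{load}(a) and~\ref{cycles}(b) give $Y\le\tr G_i\Omega_\zeta\le e_i$. By symmetry, $Y\le\min(e_i,e_j)$.

By Lemma~\ref{load}(b),
$$H=Q+\Phi^\T=(Q+\Phi+\Phi^\T)-\Phi .$$
The matrix in parentheses is symmetric and positive semidefinite. Parts (a) and (c) of Lemma~\ref{cycles} therefore give
$$\tr\dot G_iH\le-\tr\dot G_i\Phi\le e_i\tr G_i\Phi .$$
Since $\tr G_iQ\ge0$, we have $\tr G_i\Phi\le\tr G_iH^\T=\tau_O+Y$. Thus $\tr\dot G_iH_{i,O}\le e_i(\tau_O+Y)$. The same argument applies to $j$. Since $\dot\tau_O=\tr\dot G_iH_{i,O}+\tr\dot G_jH_{j,O}$, this proves~\eqref{circle}.

\subsection{Summing over the tree}

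Write $m_{ij}=\min(e_i,e_j)$. We next show that
\begin{equation}\label{tree}
\sum_{\text{edges}}(e_i+e_j)m_{ij}\le\tfrac12E^2 .
\end{equation}
Since $(e_i+e_j)m_{ij}=e_ie_j+m_{ij}^2$, it is enough to prove
$$\sum_{\text{edges}}m_{ij}^2\le\frac12\sum_ie_i^2+\sum_{\text{non-edges}}m_{ij}^2 .$$
For $s>0$, suppose that the vertices with $e_i^2>s$ number $n$ and span $l$ edges. If $n>0$, then $l\le n-1\le n^2/4$. So in all cases $l\le n/2+\binom n2-l$. Integrating over $s$ gives the required inequality.

By~\eqref{circle} and~\eqref{tree}, $\sum\dot\tau_O\le E\tau+E^2/2$. Substituting in~\eqref{second} yields
$$f_2\le f_1^2-\tfrac12P .$$
This proves the theorem if $P>0$. If $P=0$, then every $J_i$ vanishes, so $\theta_e=\theta_o=0$ and Corollary~\ref{small} applies. \qed

\section{Proofs of Theorem~\ref{sector} and Corollary~\ref{small}}\label{sec.sector}

\subsection{The sector}

Suppose that $x$ is a root of $p_L$ with $\operatorname{Im}x>0$ and $\arg x\le\pi-(\theta_e+\theta_o)/2$. Take $z=\sqrt x$ and $r=\sqrt{x+4}$ in the open first quadrant. Then $\operatorname{Re}(z/r)>0$, and $t^{1/2}=(r+z)/2$ has modulus greater than one. Since $zr-x=2-2t^{-1}$, we have
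\begin{equation}\label{real}
\operatorname{Re}(zr)>\operatorname{Re}x .
\end{equation}

Let $v=v_e+v_o$ be a non-zero null vector of the matrix in~\eqref{conway}, split into its even and odd parts. Let $q_e$ and $q_o$ be the values of the sesquilinear form $\bigoplus(zS_i+rJ_i)$ on $v_e$ and $v_o$. Because $K$ is real and skew, $q_e=-a$ and $q_o=\bar a$, where $a=v_e^*Kv_o$.

If $v_e\ne0$, then $q_e$ is a positive multiple of $z+\sqrt{-1}\,\kappa r$ for some real $\kappa$ with $|\kappa|\le\tan(\theta_e/2)$. In particular $q_e\ne0$. The same holds for $v_o$, with some $|\kappa'|\le\tan(\theta_o/2)$. Hence $a\ne0$, both parts of $v$ are non-zero, and
$$\Pi(\kappa,\kappa')=(z+\sqrt{-1}\,\kappa r)(z+\sqrt{-1}\,\kappa'r)$$
is a negative real number.

A continuous argument of $\Pi$ is
$$2\arg r+\arg(z/r+\sqrt{-1}\,\kappa)+\arg(z/r+\sqrt{-1}\,\kappa').$$
It lies in $(-\pi,2\pi)$, so it equals $\pi$ at our pair $(\kappa,\kappa')$. It increases in each variable and is less than $\pi$ at $(0,0)$. By the intermediate value theorem, we may therefore take $\kappa,\kappa'$ non-negative and not both zero, within the same bounds. Now~\eqref{real} gives
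\begin{align*}
\operatorname{Im}\Pi&=(1-\kappa\kappa')\operatorname{Im}x+(\kappa+\kappa')\operatorname{Re}(zr)\\
&>(1-\kappa\kappa')\operatorname{Im}x+(\kappa+\kappa')\operatorname{Re}x\\
&=|x|\sqrt{(1+\kappa^2)(1+\kappa'^2)}\;\sin(\arg x+\arctan\kappa+\arctan\kappa')\ge0 .
\end{align*}
This is a contradiction. Roots in the lower half-plane are handled by conjugation. \qed

\subsection{Log-concavity}

The passage from a sector to log-concavity is classical; see~\cite{stanley}. Assume that $\theta_e+\theta_o\le2\pi/3$. The real roots of $p_L$ are negative. So $p_L$ is a positive multiple of a product of factors $x+\rho$ and $x^2+2\rho x\cos\alpha+\rho^2$, with $\rho>0$ and $0<\alpha<\pi/3$. Each factor has positive, strictly log-concave coefficients.

This property passes to products. Indeed, let $(c_k)$ be the convolution of two such sequences $(a_k)$ and $(b_k)$, extended by zero. The Cauchy--Binet formula gives
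$$c_k^2-c_{k-1}c_{k+1}=\sum_{i<j}(a_ia_{j-1}-a_{i-1}a_j)(b_{k-i}b_{k+1-j}-b_{k+1-i}b_{k-j}).$$
Every term is non-negative. The term with $j=i+1$ is positive whenever $a_ib_{k-i}\ne0$. This proves the first statement of the corollary.

The Laplacian of a directed $l$-cycle is normal, and its non-zero eigenvalues have arguments at most $\pi/2-\pi/l$ in absolute value. Suppose that every black circle of $D_i$ meets at most $n$ crossings of $D_i$, where $n\ge2$. By~\eqref{black}, the numerical range of $\Lambda_i$ lies in the sector $|\arg|\le\pi/2-\pi/n$. So the Alexander roots of $D_i$ have arguments at most $\pi-2\pi/n$. The values $n=2,3,6$ give the bounds $0$, $\pi/3$ and $2\pi/3$, and the remaining statements follow. \qed

\section{Some examples}\label{sec.ex}

\subsection{Links of genus two with non-real roots}

Start with the standard diagram of $T(2,4)$ and number its regions cyclically by $0,1,2,3$. Along one Seifert circle, plumb $N$ parallel positive Hopf bands running from region $0$ to region $2$. Along the other, plumb $N$ parallel positive Hopf bands running from region $1$ to region $3$. Call the resulting positive link $L_N$.

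Let $U$ be the cyclic shift on the four regions. The middle summand has Laplacian $I-U$. The other two summands have identity Seifert matrices, and eliminating them from~\eqref{conway} adds $Nw(I-U^2)$ to the middle block. Diagonalizing $U$ gives
$$2F(w)=(1+2Nw)^2+1+4w .$$
Thus
$$p_{L_N}(x)=x^2+(2N+2)x+2N^2 .$$
The roots are non-real for $N\ge3$, and $|\arg(-x)|$ tends to $\pi/4$ as $N\to\infty$. Here $\{\theta_e,\theta_o\}=\{\pi/2,0\}$. So the angle in Theorem~\ref{sector} cannot be reduced for these values of $\theta_e$ and $\theta_o$.

\subsection{The torus link $T(3,3)$}

The closure of $(\sigma_1\sigma_2)^3$ has two trefoil summands and one separating circle. Here $\Lambda_1=\Lambda_2=I-U$, with $U$ the cyclic shift of order three, and $H=I-U^{-1}$. One finds
$$e_1=e_2=1,\qquad P=2,\qquad \tau_O=1,\qquad \tr X_{1,O}^2=-1,\qquad Y=1,\qquad \dot\tau_O=-4 .$$
So equality holds in Lemma~\ref{pair}, and also in the bound $Y\le\min(e_1,e_2)$. Formula~\eqref{second} gives $f_1=3$ and $f_2=0$, in agreement with $\nabla_{T(3,3)}(z)=z^4+3z^2$.

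\end{document}
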